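\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\No}{\operatorname{N}}
\newcommand{\mingap}{\delta_{\min}^{(\alpha)}(N)}
\newcommand{\eps}{\varepsilon}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\cnj}{\overline}

\begin{document}

\title[Minimal gaps for quadratic irrationalities]
{Balanced factorizations and minimal gaps for quadratic irrationalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mingap$ be the smallest gap among the first $N$ eigenvalues $\alpha m^2+n^2$ of a rectangular billiard. Carmon showed that $\mingap\ll N^{-1+\eps}$ infinitely often when $\alpha$ is a quadratic irrationality. We prove that $\mingap\le N^{-1}\exp\big(7\sqrt{\log(3H)\log N}\big)$ for every positive quadratic irrationality $\alpha$ of height $H$ and every $N\ge2$. For a class containing all the quadratic irrationalities treated by Blomer, Bourgain, Radziwi\l\l\ and Rudnick, we obtain the optimal order $1/N$ infinitely often. For square roots of integers and for quadratic units we determine $\liminf N\mingap$ exactly. We also find a new family, containing $\sqrt2$, for which $\mingap\asymp1/N$ for all $N$.
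\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha>0$ be irrational. The Dirichlet eigenvalues of a rectangle with sides $\pi/\sqrt\alpha$ and $\pi$ are the numbers $\alpha m^2+n^2$ with $m,n\ge1$. They are distinct, and when listed as $\lambda_1<\lambda_2<\cdots$ they obey Weyl's law $\lambda_N\sim4\sqrt\alpha N/\pi$. Blomer, Bourgain, Radziwi\l\l\ and Rudnick \cite{BBRR} began the study of
$$\mingap=\min_{1\le i<N}(\lambda_{i+1}-\lambda_i).$$
For results on almost all $\alpha$ see \cite{BBRR,AEM}. Our subject is quadratic irrationalities, for which
\begin{equation}\label{lower}
\mingap\gg_\alpha N^{-1}
\end{equation}
by \cite[Proposition 2.1]{BBRR}.

Throughout, $K=\Q(\sqrt D)$ with $D>1$ square-free, and $\OK$ is its ring of integers. We write $\cnj\omega$, $\No(\omega)$ and $\tr(\omega)$ for the conjugate, norm and trace of $\omega\in K$. The height of a quadratic irrationality is the largest absolute value of a coefficient of its minimal polynomial over $\Z$.

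In \cite[Theorem 6.1]{BBRR} the bound $\mingap\ll N^{-1+\eps}$ is proved infinitely often for the irrationalities
\begin{equation}\label{bbrr family}
\alpha=r\,u\,\sqrt D^{\,b},\qquad r\in\Q^\times,\quad u\in\OK^\times,\quad b\in\{0,1\}.
\end{equation}
The strongest result known to us is the following extension, \cite[Theorem 1.2]{Carmon}.

\begin{thm}[Carmon]\label{carmon}
Let $\alpha\in K$ be positive and irrational. For each $\eps>0$ we have $\mingap\ll_{\alpha,\eps}N^{-1+\eps}$ infinitely often. If $\alpha\in\Q_{>0}\cdot(K^\times)^2$, then $\mingap\ll_\alpha N^{-1}$ for all $N$.
\end{thm}

We improve both assertions. First, we replace $N^\eps$ by an explicit function, valid for every $N$ and uniform in $\alpha$.

\begin{thm}\label{uniform}
Let $\alpha>0$ be a quadratic irrationality of height $H$. Then for all $N\ge2$,
$$\mingap\le\frac1N\exp\Big(7\sqrt{\log(3H)\log N}\Big).$$
\end{thm}

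Next we remove the loss altogether for several families. Call $\gamma\in K^\times$ \emph{ambiguous} if $\gamma/\cnj\gamma$ is a unit of $\OK$, or equivalently if $\tr(\gamma)^2/\No(\gamma)\in\Z$. The ambiguous elements form a group. It contains all the numbers \eqref{bbrr family}, and others such as $1+\sqrt3$.

\begin{thm}\label{optimal}
Let $\alpha\in K$ be positive and irrational.
\begin{enumerate}[\upshape(i)]
\item If $\alpha=\gamma\beta^2$ with $\gamma$ ambiguous and $\beta\in K^\times$, then
$$0<\liminf_{N\to\infty}N\mingap<\infty.$$
\item If $\alpha$ is an ambiguous algebraic integer, then
$$\liminf_{N\to\infty}N\mingap=\frac{\pi\sqrt\alpha}{4|\alpha-\cnj\alpha|}.$$
\item If $\alpha\in\Q^\times\cdot\sqrt D\cdot(K^\times)^2$ and every odd prime factor of $D$ is $\equiv\pm1\pmod 8$, then $\mingap\asymp_\alpha N^{-1}$ for all $N$.
\end{enumerate}
\end{thm}

Part (ii) applies to the golden ratio, and to every other positive quadratic unit. It also gives
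$$\liminf_{N\to\infty}N\delta_{\min}^{(\sqrt n)}(N)=\frac{\pi}{8n^{1/4}}$$
for every non-square $n\in\N$. Part (iii) applies to $\sqrt2,\sqrt7,\sqrt{14},\sqrt{17},\dots$. The numbers in (iii) have negative norm, so the second assertion of Theorem \ref{carmon} covers none of them.

The uniformity in Theorem \ref{uniform} lets us go beyond quadratic $\alpha$.

\begin{cor}\label{transc}
Let $\alpha>0$ be irrational and $w>0$. Suppose that $|\alpha-\alpha'|\le H(\alpha')^{-w}$ for infinitely many real quadratic irrationalities $\alpha'$, where $H(\alpha')$ is the height. Then $\mingap\le N^{-1+10/\sqrt w}$ infinitely often.
\end{cor}

Thus the first assertion of Theorem \ref{carmon} holds whenever $w$ can be taken arbitrarily large. An example is the continued fraction whose $n$-th partial quotient is $2$ if $n$ is a factorial and $1$ otherwise.

One would like to have the conclusion of Theorem \ref{optimal}(i) for every quadratic irrationality. We have not proved this. In general a factor $\exp(O_\alpha(\sqrt{\log N}))$ remains between \eqref{lower} and Theorem \ref{uniform}, and we describe the obstacle in section \ref{comparison}.

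As in \cite{BBRR,Carmon}, small gaps come from approximations to $\alpha$ whose numerator and denominator each split into two factors of similar size. We use the following explicit form of \cite[Lemmas 3.1 and 3.2]{BBRR}.

\begin{lem}\label{gap lemma}
Let $\alpha>0$ be irrational. Let $x_1,\dots,x_4$ be integers with $|x_i|\le X$ and $\alpha x_1x_2\ne x_3x_4$. Then
$$\mingap\le12\,|\alpha x_1x_2-x_3x_4|\qquad\text{for all }N\ge16\big(\alpha^{1/2}+\alpha^{-1/2}\big)X^2.$$
\end{lem}

\begin{proof}
For every $N\ge2$ we have
\begin{equation}\label{trivial}
\mingap\le\lambda_2-\lambda_1=3\min(1,\alpha),
\end{equation}
which settles the case where some $x_i$ vanishes. Otherwise choose $j\in\{1,2,3\}$ with $|x_1|\ne j|x_2|$ and $|x_3|\ne j|x_4|$. Then
$$\alpha(x_1+jx_2)^2+(x_3-jx_4)^2\quad\text{and}\quad\alpha(x_1-jx_2)^2+(x_3+jx_4)^2$$
are eigenvalues, and their difference is $4j(\alpha x_1x_2-x_3x_4)\neq0$. Both are at most $\Lambda=16(\alpha+1)X^2$, and at most $\Lambda/\sqrt\alpha$ eigenvalues lie in $[0,\Lambda]$.
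\end{proof}

\section{Divisibility properties}

Fix an irrational $\theta\in\OK$, to be specified in each application, and put
$$S(\omega)=\frac{\omega-\cnj\omega}{\theta-\cnj\theta}\qquad(\omega\in K).$$
This is the twisted trace of \cite{Carmon}, normalized so that $S(a+b\theta)=b$ for $a,b\in\Q$. It takes integer values on $\Z[\theta]$. Since $|\theta-\cnj\theta|\ge1$, we have $|S(\omega)|\le|\omega|+|\cnj\omega|$. For all $\alpha,\omega\in K$,
\begin{align}
S(\omega^2)&=S(\omega)\tr(\omega),\label{square}\\
\alpha S(\omega)-S(\alpha\omega)&=-S(\alpha)\,\cnj\omega.\label{approx}
\end{align}
We write $\Phi_d$ for the $d$-th cyclotomic polynomial and $\phi(d)$ for its degree.

\subsection{Twisted traces of odd powers}
Let
$$\LL=\{1,3,15\}\cup\{35\cdot3^j:j\ge1\}.$$
Consecutive elements $L<L'$ of $\LL$ satisfy $L'+1\le7(L+1)$.

\begin{lem}\label{halves}
Let $L\in\LL$ and $\omega\in\Z[\theta]$, and let $Z\ge\max(1,|\omega|+|\cnj\omega|)$. Then $S(\omega^L)$ is a product of two integers of absolute value at most $Z^{(L+1)/2}$.
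\end{lem}

\begin{proof}
We first check that every integer in $[0,L]$ is a sum of values $\phi(d)$ over distinct divisors $d$ of $L$. In Thompson's terminology \cite{Thompson}, $L$ is $\phi$-practical. It is enough to list the values $\phi(d)$, $d\mid L$, so that each is at most one more than the sum of those before it. For $L=1,3,15,105$ the lists are
$$(1),\qquad(1,2),\qquad(1,2,4,8),\qquad(1,2,4,6,8,12,24,48).$$
To pass from $35\cdot3^j$ to $35\cdot3^{j+1}$ we append $3^j\cdot(2,8,12,48)$. The sums preceding these four terms are $3^j\cdot(35,37,45,57)$, so the property persists.

Now
$$S(\omega^L)=S(\omega)\prod_{d\mid L,\ d>1}\Phi_d(\omega,\cnj\omega),$$
where $\Phi_d(x,y)$ is the homogenized polynomial. It is symmetric for $d>1$, so all the factors are rational integers. Attach $S(\omega)$ to $d=1$. Then the factor attached to $d$ has absolute value at most $Z^{\phi(d)}$. Divide the divisors of $L$ into two sets on which $\phi$ sums to $(L+1)/2$ and $(L-1)/2$.
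\end{proof}

\subsection{Twisted traces of ambiguous elements}
For an ambiguous element we can let the exponent $L$ grow while the base stays fixed. This gives factorizations that are as even as we please.

\begin{prop}\label{balanced}
Let $\gamma\in\Z[\theta]$ be ambiguous, let $\zeta\in\Z[\theta]$ be a unit with $\zeta>1$ and $\No(\zeta)=1$, and let $\eps>0$. Then for infinitely many $j\in\N$ we can write
$$|S(\gamma\zeta^j)|=xy,\qquad x,y\in\N,\quad1<x/y<1+\eps.$$
\end{prop}

\begin{proof}
\emph{Step 1: a cyclotomic factorization.} After multiplying $\gamma$ by a power of $\zeta$, we may assume that the unit $\xi=\gamma/\cnj\gamma$ satisfies $|\xi|\ge4$. In particular $S(\gamma)\neq0$. The positive units of $\OK$ form a cyclic group, so $|\xi|^b=\zeta^{2a}$ for some $a,b\in\N$. Given a positive integer $L\equiv1\pmod{2b}$, put $j=a(L-1)/b$. Then $\zeta^{2j}=\xi^{L-1}$, and hence
\begin{equation}\label{UL}
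|S(\gamma\zeta^j)|=|S(\gamma)|\,U_L,\qquad U_L=\left|\xi^{-(L-1)/2}\,\frac{\xi^L-1}{\xi-1}\right|.
\end{equation}
We use this definition of $U_L$ for every odd $L$. We have
$$U_L=\prod_{d\mid L,\ d>1}F_d,\qquad F_d=\big|\xi^{-\phi(d)/2}\Phi_d(\xi)\big|.$$
Here $\Phi_d$ is a reciprocal polynomial of even degree, and $\cnj\xi=1/\xi$. So $\xi^{-\phi(d)/2}\Phi_d(\xi)$ is a non-zero algebraic integer fixed by conjugation, and $F_d\in\N$. From $|\xi|\ge4$ we get
\begin{equation}\label{sizes}
F_d\le|\xi|^{\phi(d)},\qquad U_L\ge\tfrac12|\xi|^{(L-1)/2}.
\end{equation}

\emph{Step 2: two auxiliary primes.} Let $r$ be an odd prime. Then $U_r>1$, so $U_r$ has a prime factor $\ell$. If $\mathfrak l$ is a prime ideal of $\OK$ above $\ell$, then $1+\xi+\dots+\xi^{r-1}\equiv0\pmod{\mathfrak l}$, and so $\xi^r\equiv1\pmod{\mathfrak l}$. Either $\xi\equiv1\pmod{\mathfrak l}$ and $\ell=r$, or $\xi$ has order $r$ and $r\mid\ell^2-1$. In both cases $\ell\ge r-1$. We can therefore fix primes $r_1,r_2>2b$ and $\ell_2>\ell_1>2b$, and prime ideals $\mathfrak l_i$ above $\ell_i$, with
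$$\xi^{r_i}\equiv1\pmod{\mathfrak l_i}\qquad(i=1,2).$$

Put $g=\ell_1\ell_2$, and let $m\equiv1\pmod{2b}$ be a positive multiple of $g$. Choose a positive integer $L_0\equiv1\pmod{2b}$ which is divisible by $r_1r_2$ and satisfies
$$\phi(L_0)/L_0\le1/(4m).$$
This is possible because $\prod_{p\nmid2b}(1-1/p)=0$. Set $L_k=L_0m^k$. The integer $U_{L_{k+1}}/U_{L_k}$ is a unit times
$$1+\xi^{L_k}+\dots+\xi^{(m-1)L_k}\equiv m\equiv0\pmod{\mathfrak l_i}\qquad(i=1,2),$$
so it is divisible by $g$. Thus the numbers $V_k=U_{L_k}/g^k$ are positive integers, and $V_k\mid V_{k+1}$.

\emph{Step 3: dense divisors.} Every prime factor of $V_{k+1}$ divides some $F_d$ with $d\mid L_{k+1}$. By \eqref{sizes}, it is at most
$$|\xi|^{\phi(L_{k+1})}\le|\xi|^{L_{k+1}/(4m)}=|\xi|^{L_k/4}.$$
On the other hand $g^k\le L_k$, so $V_k\ge|\xi|^{(L_k-1)/2}/(2L_k)$. Hence there is a $k_0$ such that, for $k\ge k_0$, all prime factors of $V_{k+1}$ are at most $V_k$.

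Call $V\in\N$ \emph{$R$-dense} if the ratio of any two consecutive divisors of $V$ is at most $R$. If $V$ is $R$-dense and $p\le V$ is prime, then $pV$ is $R$-dense. Indeed, the divisors of $V$ run through $[1,V]$ with ratios at most $R$, their multiples by $p$ do the same in $[p,pV]$, and these intervals meet. Put $R=V_{k_0}$. Then $V_{k_0}$ is $R$-dense, and adjoining one prime at a time shows that $V_k$ is $R$-dense for all $k\ge k_0$. So $V_k$ has a divisor in $[\sqrt{V_k},R\sqrt{V_k}]$, and we obtain
\begin{equation}\label{rough}
|S(\gamma)|\,V_k=x_ky_k,\qquad x_k,y_k\in\N,\quad1\le x_k/y_k\le|S(\gamma)|R^2.
\end{equation}

\emph{Step 4: adjusting the ratio.} Let $k\ge k_0$ be even, and let $j$ correspond to $L=L_k$ in \eqref{UL}. For any integers $s,t$ with $|s|,|t|\le k/2$, the positive integers
$$x=x_kg^{k/2}\ell_1^s\ell_2^t,\qquad y=y_kg^{k/2}\ell_1^{-s}\ell_2^{-t}$$
satisfy $xy=|S(\gamma\zeta^j)|$ and
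$$\log(x/y)=\log(x_k/y_k)+2s\log\ell_1+2t\log\ell_2.$$
By \eqref{rough}, the first term on the right lies in a compact interval independent of $k$. Since $\log\ell_1/\log\ell_2$ is irrational, this interval is covered by finitely many translates of $(0,\log(1+\eps))$ by elements of $2\Z\log\ell_1+2\Z\log\ell_2$. So for every large even $k$ there is an admissible pair $(s,t)$ with $1<x/y<1+\eps$.
\end{proof}

\section{Proofs of the theorems}

\subsection{A uniform construction}\label{uniform sect}
We prove Theorem \ref{uniform}. Let $Ax^2+Bx+C$, with $A>0$, be the minimal polynomial of $\alpha$ over $\Z$. Take $\theta=A\alpha\in\OK$. The quadratic formula gives
$$|\theta|,|\cnj\theta|\le2H,\qquad|\theta-\cnj\theta|\le3H.$$
In particular $\alpha\le2H$, and likewise $1/\alpha\le2H$. Therefore $\alpha^{1/2}+\alpha^{-1/2}\le1+\sqrt{2H}\le3H$.

Let $N\ge2$ and $L\in\LL$, and define $Z,Y>0$ by
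$$N=48HZ^{L+1},\qquad Z=40H^3Y^2.$$
We claim that
\begin{equation}\label{claim}
\mingap\le\frac6H\left(\frac{80H^4}{Z}\right)^L.
\end{equation}
If $Y<1$, the right side exceeds $12$ and the claim follows from \eqref{trivial}. Suppose then that $Y\ge1$. Dirichlet's theorem provides $\beta=r+s\theta$, with $r,s\in\Z$ and $1\le s\le Y$, such that $|\cnj\beta|\le1/Y$. Then $|\beta|\le|\cnj\beta|+s|\theta-\cnj\theta|\le4HY$. Put
$$\omega=\theta\beta^2,\qquad\rho=\omega^{(L-1)/2}\beta,\qquad\text{so that}\quad\theta\rho^2=\omega^L.$$

We have $|\omega|+|\cnj\omega|\le34H^3Y^2\le Z$. By Lemma \ref{halves}, $S(\theta\rho^2)=x_3x_4$ with integers $|x_3|,|x_4|\le Z^{(L+1)/2}$. By \eqref{square}, $AS(\rho^2)=x_1x_2$ with $x_1=AS(\rho)$ and $x_2=\tr(\rho)$. These integers satisfy
$$|x_1|,|x_2|\le H(|\rho|+|\cnj\rho|)\le5H^2YZ^{(L-1)/2}\le Z^{(L+1)/2}.$$
By \eqref{approx},
$$\alpha x_1x_2-x_3x_4=\theta S(\rho^2)-S(\theta\rho^2)=-\cnj\rho^{\,2}\neq0,$$
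and
$$\cnj\rho^{\,2}=|\cnj\theta|^{L-1}|\cnj\beta|^{2L}\le(2H)^{L-1}Y^{-2L}=\frac1{2H}\left(\frac{80H^4}{Z}\right)^L.$$
Lemma \ref{gap lemma}, with $X=Z^{(L+1)/2}$, now gives \eqref{claim}.

Multiplying \eqref{claim} by $N$, we find that for every $L\in\LL$,
\begin{equation}\label{every L}
N\mingap\le288\,(80H^4)^LZ\le4\,(3H)^{4(L+1)}N^{1/(L+1)}.
\end{equation}
It remains to choose $L$. Write $h=\log(3H)$, $T=\sqrt{h\log N}$ and $v=T/(2h)$.

If $\sqrt7v<2$, then $\log N=2vT<2T$. In this case \eqref{trivial} gives $\log(N\mingap)\le\log(3N)\le3\log N<6T$.

If $\sqrt7v\ge2$, take the largest $L\in\LL$ with $L+1\le\sqrt7v$. Then $t=(L+1)/v$ lies in $[1/\sqrt7,\sqrt7]$, and \eqref{every L} gives
$$\log\big(N\mingap\big)\le\log4+2T\Big(t+\frac1t\Big)\le\log4+\frac{16}{\sqrt7}\,T.$$
Here $16/\sqrt7<6.1$. Also $T=2hv\ge(4\log3)/\sqrt7>1.6$, so $\log4<0.9T$. This proves Theorem \ref{uniform}.\qed

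\begin{proof}[Proof of Corollary \ref{transc}]
Let $\alpha'$ be one of the approximations, of large height $H$, so that $\alpha'>0$. Put $N=\lfloor H^{w/2}\rfloor$, and let $\lambda_i'$ be the eigenvalues belonging to $\alpha'$. Each ratio $(\alpha'm^2+n^2)/(\alpha m^2+n^2)$ lies between $1$ and $\alpha'/\alpha$, hence so does each $\lambda_i'/\lambda_i$. For $i\le N$ this gives $|\lambda_i'-\lambda_i|\ll_\alpha N|\alpha-\alpha'|\le1/N$. As $\log(3H)\sim(2/w)\log N$, Theorem \ref{uniform} yields
$$\mingap\le\delta_{\min}^{(\alpha')}(N)+O_\alpha(1/N)\le N^{-1+7\sqrt{2/w}+o(1)},$$
and $7\sqrt2<10$.
\end{proof}

\subsection{The optimal order}
We prove Theorem \ref{optimal}(i), where positivity is \eqref{lower}. Choose $\theta$ with $\OK=\Z[\theta]$, and a unit $\zeta>1$ of norm $1$. Rational multiples of $\gamma$ are ambiguous, so we may assume $\beta\in\OK$. Take $A\in\N$ with $A\gamma\in\OK$, and put $\Omega_j=A\cnj\beta^{\,2}\zeta^{2j}$. Consider the integers
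\begin{align*}
Q_j&=S(\Omega_j)=A\,S(\cnj\beta\zeta^j)\cdot\tr(\cnj\beta\zeta^j),\\
P_j&=S(\alpha\Omega_j)=S\big(A\No(\beta)^2\gamma\cdot\zeta^{2j}\big).
\end{align*}
The two factors of $Q_j$ are $O(\zeta^j)$, and $P_j=O(\zeta^{2j})$. Apply Proposition \ref{balanced} to $A\No(\beta)^2\gamma$ and $\zeta^2$. It shows that, for infinitely many $j$, $P_j$ too is a product of two integers of size $O(\zeta^j)$. By \eqref{approx} we have $|\alpha Q_j-P_j|\asymp\zeta^{-2j}$. For each such $j$, Lemma \ref{gap lemma} gives an $N\asymp\zeta^{2j}$ with $\mingap\ll1/N$.\qed

\subsection{The optimal constant}
We prove Theorem \ref{optimal}(ii). Take $\theta=\alpha$, and write $\Delta=|\alpha-\cnj\alpha|$.

For the lower bound, write $\mingap=|\alpha q-p|$, where $q=m^2-m'^2$ and $p=n'^2-n^2$ come from two of the first $N$ eigenvalues. Then $\alpha|q|\le\lambda_N$. Since $\alpha q-p$ is a non-zero algebraic integer, \eqref{trivial} gives
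$$1\le|\alpha q-p|\,|\cnj\alpha q-p|\le\mingap\Big(3+\frac{\Delta\lambda_N}{\alpha}\Big).$$
By Weyl's law, $\liminf N\mingap\ge\pi\sqrt\alpha/(4\Delta)$.

For the upper bound, fix $\eps>0$. A suitable power of any unit of $\OK$ exceeding $1$ is a unit $\zeta>1$ of norm $1$ lying in $1+12\Z[\alpha]$. The integer $\frac12\tr(\zeta)$ exceeds $1$ and is $\equiv1\pmod6$, so it has a prime factor $\ell\ge5$. In the ring $\Z[\alpha]$ we then have
$$\zeta\equiv1\pmod{12},\qquad-\zeta^2=1-\zeta\tr(\zeta)\equiv1\pmod\ell.$$
As $\log3/\log\ell$ is irrational, we can choose $s,t\in\N$ with
$$1<3^{2s}\ell^{-2t}\Delta<1+\eps.$$
Put $M=3^s\ell^t$, and let $i=(2j+1)M$ with $j$ large. Raising the two congruences to the $i$-th power gives
$$\zeta^i\equiv1\pmod{4\cdot3^s},\qquad\zeta^i\tr(\zeta^i)=1-(-\zeta^2)^i\equiv0\pmod{\ell^t}.$$
Hence $4\cdot3^s\mid S(\zeta^i)$ and $2\ell^t\mid\tr(\zeta^i)$. By \eqref{square},
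$$Q:=|S(\zeta^{2i})|=x'y',\qquad x'=3^s\ell^{-t}\tr(\zeta^i),\quad y'=3^{-s}\ell^t|S(\zeta^i)|,$$
and $x',y'$ are even integers. Their ratio tends to $3^{2s}\ell^{-2t}\Delta$, so $1<x'/y'<1+\eps$ for large $j$.

The integer $P:=|S(\alpha\zeta^{2i})|$ is odd, because $\alpha\zeta^{2i}\equiv\alpha\pmod2$ and $S(\alpha)=1$. Apply Proposition \ref{balanced} to $\alpha\zeta^{2M}$ and $\zeta^{4M}$. For infinitely many $j$ it gives $P=xy$ with $1<x/y<1+\eps$, and $x,y$ are necessarily odd. For these $j$, the numbers
$$\lambda=\alpha\Big(\frac{x'+y'}2\Big)^2+\Big(\frac{x-y}2\Big)^2,\qquad\lambda'=\alpha\Big(\frac{x'-y'}2\Big)^2+\Big(\frac{x+y}2\Big)^2$$
are eigenvalues. For large $j$ the integers $S(\zeta^{2i})$ and $S(\alpha\zeta^{2i})$ have the same sign, so \eqref{approx} gives
$$|\lambda-\lambda'|=|\alpha Q-P|=\zeta^{-2i}\sim\frac1{\Delta Q}.$$
Moreover
$$\lambda=\alpha Q+\frac{\alpha(x'-y')^2+(x-y)^2}4\le\alpha Q+\frac{\eps^2(\alpha Q+P)}4.$$
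Define $N$ by $\lambda_N=\max(\lambda,\lambda')$. Then $\lambda_N\le(1+\eps^2)\alpha Q$ for large $j$, and Weyl's law gives
$$N\mingap\le N|\lambda-\lambda'|\le\big(1+\eps^2+o(1)\big)\frac{\pi\sqrt\alpha}{4\Delta}.$$
Since $\eps$ is arbitrary, the proof is complete.\qed

\subsection{An Aurifeuillian construction}
We prove Theorem \ref{optimal}(iii). The ring $\Z[\sqrt2]$ is a principal ideal domain with a unit of norm $-1$, and by hypothesis no prime factor of $D$ is inert in it. So $D=a^2-2c^2$ for some $a,c\in\Z$. The element $\nu=a+\sqrt D$ then has norm $2c^2$.

Choose $\theta$ with $\OK=\Z[\theta]$, and a unit $\zeta>1$ of norm $1$. Write $\alpha=(r_1/r_2)\sqrt D\beta^2$ with $r_1,r_2\in\Z$ and $\beta\in\OK$, and put
$$\rho_j=\nu\cnj\beta\zeta^j,\qquad\tau_j=\beta\rho_j,\qquad f=c\No(\beta).$$
Then $\No(\tau_j)=2f^2$, so $\tr(\tau_j^2)=\tr(\tau_j)^2-4f^2$ is a difference of two squares. With $\Omega_j=2r_2\rho_j^2$ we have $\alpha\Omega_j=2r_1\sqrt D\tau_j^2$, and therefore
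\begin{align*}
Q_j&:=S(\Omega_j)=2r_2S(\rho_j)\cdot\tr(\rho_j),\\
P_j&:=S(\alpha\Omega_j)=r_1S(\sqrt D)\big(\tr(\tau_j)-2f\big)\cdot\big(\tr(\tau_j)+2f\big).
\end{align*}
For every $j\ge0$ the four factors are integers of size $O(\zeta^j)$, and $|\alpha Q_j-P_j|\asymp\zeta^{-2j}$ by \eqref{approx}. Given a large $N$, take the largest $j$ for which Lemma \ref{gap lemma} applies with these bounds. Then $\zeta^{2j}\asymp N$, so $\mingap\ll1/N$. The reverse inequality is \eqref{lower}.\qed

For $\alpha=\sqrt2$, the construction yields the convergents
$$\frac{99}{70}=\frac{9\cdot11}{7\cdot10},\qquad\frac{3363}{2378}=\frac{57\cdot59}{41\cdot58},\qquad\dots$$

\subsection{Comparison with earlier constructions}\label{comparison}
The framework of section \ref{uniform sect} is Carmon's \cite{Carmon}. He multiplies by a power of $\alpha$ so that the numerator and denominator become twisted traces of perfect powers, and he observes that one of the two exponents may be $2$. For fixed $\eps$, letting his parameter $n$ vary would already give $N^{-1+\eps}$ for all $N$.

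We make two changes. First, the large factor in \cite{BBRR,Carmon} comes from the single polynomial $\Phi_L$, with $\phi(L)/L$ close to $1/2$. We share out all the factors $\Phi_d$ with $d\mid L$, using the $\phi$-practical numbers of \cite{Thompson}, and this gives the best split that an odd $L$ allows. Second, we replace powers of a unit by an element supplied by Dirichlet's theorem, which removes all dependence on the regulator.

Step 3 of Proposition \ref{balanced} uses the standard criterion for dense divisors, see Tenenbaum \cite{Tenenbaum}. It is close to Melfi's construction \cite{Melfi} of practical numbers in Lucas sequences from cyclotomic factors. The factorization of $P_j$ in the last subsection is the simplest identity of Aurifeuillian type. Schinzel \cite{Schinzel} applied such identities to Lehmer numbers.

Finally, we explain why $\sqrt{\log N}$ appears. Suppose that $\alpha=\theta$ and that some prime ideal $\mathfrak p$ occurs in $\alpha/\cnj\alpha$ to an odd power, as happens for $\alpha=3+\sqrt2$. Every approximation $P/Q$ has the form $Q=S(\Omega)$, $P=S(\alpha\Omega)$ with $\Omega\in\Z[\alpha]$. An algebraic factorization of $Q$ or $P$ comes from factoring $z-1$, where $z=\Omega/\cnj\Omega$ or $z=\alpha\Omega/\cnj{\alpha\Omega}$ respectively. One of these two elements $z$ has odd valuation $\pm L$ at $\mathfrak p$, which forces $|\No(\Omega)|\gg_\alpha2^L$. Now write this $z$ as $cw^m$ with $c,w\in K$. By the Newton polygon at $\mathfrak p$, every factor of $cX^m-1$ over $K$ has degree divisible by $m/d$, where $d=\gcd(m,v_{\mathfrak p}(c))$ divides $L$. As $d$ is odd, that degree differs from $m/2$ by at least $m/(2L)$. Factoring a binomial therefore costs about $2^L$ in the quality of the approximation and about $N^{1/L}$ in the balance of the factors. The product is smallest when $L\asymp\sqrt{\log N}$.

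This is a limitation of the method, and not a lower bound for $\mingap$. Reaching the order $1/N$ for such $\alpha$ seems to require large divisors of terms of a binary recurrence which do not come from any polynomial identity.

\end{document}
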